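\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[sc]{mathpazo}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\large}{\thesubsection.}{1em}{}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vi}{V_\infty}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\xp}{\bm{x}_\perp}
\newcommand{\vp}{\bm{v}_\perp}

\title{\large\textbf{A SHORT PROOF OF THE $\bm{t^{-3}}$ LAW\\
FOR A HOLLOW CYLINDER IN A VLASOV GAS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hollow cylinder, open at the front, is pushed by a constant force through a
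collisionless gas, which it reflects elastically. Sisti and Ricciuti proved
that if the initial velocity lies a small amount $\gamma$ below the limiting
velocity $\Vi$, then $\Vi-V(t)$ is of order $t^{-3}$, in two and in three
dimensions. We give a short, self-contained proof of their result, including
the existence of solutions. The upper and lower bounds both come from one
elementary inequality for time averages. The argument also improves the
coefficient of $t^{-3}$ in the upper bound from $\gamma^3$ to the optimal
$\gamma^4$, and its smallness condition does not involve the depth of the
cavity.
\end{abstract}

\tableofcontents

\section{Introduction}

A body of unit mass, driven along the $x$ axis through a medium by a constant
force $E$, obeys
\begin{equation}
\dot V(t)=E-F(t),
\end{equation}
where $F$ is the drag. When $F$ is a function of the present velocity with
positive derivative, $V$ tends exponentially fast to the value $\Vi$ at which
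the two forces balance.

In a free gas the drag also depends on the past, because the body can catch up
with particles that it has already struck. Caprino, Marchioro and Pulvirenti
\cite{CMP} showed that for a disk in dimension $d$, with
$\gamma=\Vi-V(0)$ positive and small, these recollisions make $\Vi-V(t)$ of
order $t^{-(d+2)}$. Other forces and initial velocities were treated in
\cite{CCM}, convex bodies in \cite{Cav}, and diffuse reflection in
\cite{ACMP,CS1}. The book \cite{BCM} surveys the subject.

Sisti and Ricciuti \cite{SR} added to the disk a side wall of length $h$,
pointing forwards. The wall keeps slow particles in front of the disk, and
they proved that
\begin{equation}
\Vi-V(t)\asymp t^{-3}\qquad(t\to\infty)
\end{equation}
for both $d=2$ and $d=3$. Theirs is the only proof of this result that we
know. It works with trial velocities that increase on a long initial
interval, and establishes monotonicity properties of their averages. It then
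studies the times that particles spend outside the cavity, and splits the
drag according to the time of the previous collision. For the lower bound it
isolates particles with exactly one previous collision. The continuity of the
fixed point map is quoted from \cite{CMP}.

The proof given here needs none of these steps. We ask of a trial velocity
$W$ only that $0\le \Vi-W(t)\le K\gamma(1+t)^{-2}$. This is weaker than the
decay to be proved, but the weight has an average that factorizes:
\begin{equation}\label{identity}
\frac1{t-s}\int_s^t\frac{d\tau}{(1+\tau)^2}=\frac1{(1+s)(1+t)} .
\end{equation}
A particle that hits the disk at consecutive times $s$ and $t$ travels with
the average velocity of the body over $[s,t]$. The factor $(1+t)^{-1}$
therefore confines its velocity to an interval of length $O(\gamma/t)$, which
gives the upper bound. For the lower bound we prescribe a window of
velocities at distance of order $\gamma/t$ from $\Vi$. The factor
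$(1+s)^{-1}$ then forces $s$ to be bounded, so the collision at time $s$
transfers a velocity of order $\gamma$. Earlier collisions act in the same
direction and need not be excluded.

Several ingredients come from earlier work. The splitting of the drag and the
fixed point scheme are those of \cite{CMP,CCM}. The sign of the recollision
term is obtained as in \cite{CMP,SR}, and the trapping mechanism was found in
\cite{SR}. Trial velocities with no monotonicity condition are used, for
other models, by Chen and Strauss \cite{CS2} and by Koike \cite{Koike}, and
\cite{CS2} bounds the recollision force from above through the most recent
collision. No result of these papers is assumed below.

\section{The model}

\subsection{The body and the gas}

Let $d\in\{2,3\}$, and write $\bm x=(x,\xp)$ and $\bm v=(v,\vp)$ in
$\R\times\R^{d-1}$. Let $B\subset\R^{d-1}$ be the closed ball of radius $R$
about the origin. The body consists of a base and a side,
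\[
D(t)=\{X(t)\}\times B,\qquad S(t)=[X(t),X(t)+h]\times\partial B,\qquad h>0 .
\]
Away from the body, the density $f(\bm x,\bm v,t)$ of the gas satisfies
\begin{equation}\label{vlasov}
(\partial_t+\bm v\cdot\nabla_{\bm x})f=0,\qquad
f(\bm x,\bm v,0)=\rho\,(\beta/\pi)^{d/2}e^{-\beta|\bm v|^2},
\end{equation}
with $\rho,\beta>0$. Collisions are elastic and preserve $f$. On $S(t)$ the
axial velocity $v$ is unchanged and $\vp$ is reflected specularly. On $D(t)$
the velocity $\vp$ is unchanged and
\begin{equation}\label{reflection}
v\longmapsto 2V(t)-v .
\end{equation}
The body moves under a force $E>0$ according to
\begin{gather}
\dot X=V,\qquad \dot V=E-F,\qquad X(0)=0,\qquad V(0)=V_0,\label{newton}\\
F(t)=2\int_B d\xp\int_{\R^d}d\bm v\,(V(t)-v)\,|V(t)-v|\,
f_-(X(t),\xp,\bm v,t),\label{force}
\end{gather}
where $f_-$ is the density just before collision.

As in \cite{SR}, the gas equation is solved by characteristics. Thus a
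\emph{solution} is a pair $(V,f)$ in which $f$ is constant along particle
trajectories, $V$ is locally absolutely continuous on $[0,\infty)$, and
\eqref{newton} holds for almost every $t$.

\subsection{The recollision term}

Prescribe a continuous velocity $W$ for the body, so that
$X(t)=\int_0^tW$. Take a particle that arrives at the point $(X(t),\xp)$ of
the base at time $t$ with velocity $(v,\vp)$. Follow it backwards, and let
$\vin=\vin[W]$ be its axial velocity at time $0$. The following qualitative
lemma is proved in Appendix~\ref{app:traj}.

\begin{lemma}\label{lem:traj}
For almost every $(t,v,\xp,\vp)$, the backward trajectory reaches time $0$
after finitely many collisions, none of them tangential or on an edge. The
function $\vin[W]$ is measurable, and if continuous functions $W_n$ tend
uniformly to $W$, then $\vin[W_n]\to\vin[W]$ almost everywhere. For each $t$,
the characteristics define $f(\cdot,\cdot,t)$ almost everywhere.
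\end{lemma}

Put $g(v)=e^{-\beta v^2}$ and $A=2\rho|B|\sqrt{\beta/\pi}$. Let
$\langle\,\cdot\,\rangle$ denote the mean over $(\xp,\vp)\in B\times\R^{d-1}$
for the probability density proportional to $e^{-\beta|\vp|^2}$. Since
collisions preserve $|\vp|$, the drag \eqref{force} equals
$F_0(W(t))+r_W(t)$, where
\begin{align}
F_0(U)&=A\int_\R (U-v)\,|U-v|\,g(v)\,dv,\label{F0}\\
r_W(t)&=A\int_\R (W(t)-v)\,|W(t)-v|\,
\big\langle g(\vin)-g(v)\big\rangle\,dv .\label{r}
\end{align}
We call a particle \emph{recolliding} if it has hit the base before time $t$.
All other particles have $\vin=v$ and contribute nothing to $r_W(t)$.

The tube $\R\times B$ is convex and contains the body, so a particle that
leaves it never returns. Hence all the collisions of a particle with the base
occur on the same face. By \eqref{reflection}, each collision on the front
face raises the axial velocity, and each collision on the back face lowers
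it. In particular
\begin{equation}\label{sign}
(W(t)-v)(v-\vin)\ge0 .
\end{equation}

The function $F_0$ is odd, it is convex on $[0,\infty)$, and
$F_0'\ge\lambda:=F_0'(0)>0$ (Appendix~\ref{app:F0}). So there is a unique
$\Vi>0$ with $F_0(\Vi)=E$. For $0<V_0<\Vi$ we set
\[
\gamma=\Vi-V_0,\qquad C_+=F_0'(V_0),\qquad C_-=F_0'(\Vi),\qquad
G(u)=E-F_0(\Vi-u).
\]
Note that $\lambda$ and $C_-$ do not depend on $\gamma$. The function $G$ is
$C^1$ and increasing on $\R$, and
\begin{equation}\label{G}
\lambda u\le C_+u\le G(u)\le C_-u\qquad(0\le u\le\gamma).
\end{equation}

\section{The coupled problem}

\subsection{The theorems and the plan of the proof}

\begin{theorem}\label{thm:upper}
There are $\gamma_0\in(0,1]$ and $A_+>0$, depending only on
$d,\beta,\rho,R,E$, with the following property. For all $h>0$ and
$\gamma\in(0,\gamma_0)$, problem \eqref{vlasov}--\eqref{force} has a solution
with $V$ Lipschitz, and every solution satisfies
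\begin{equation}\label{upper}
\gamma e^{-C_-t}\le \Vi-V(t)\le\gamma e^{-C_+t}+\frac{A_+\gamma^4}{(1+t)^3}
\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
For each $h>0$ there are $A_->0$ and $\bar t>0$, independent of $\gamma$,
such that for $\gamma\in(0,\gamma_0)$ every solution satisfies
\begin{equation}\label{lower}
\Vi-V(t)\ge\gamma e^{-C_-t}+\frac{A_-\gamma^4}{t^3}\qquad(t>\bar t\,).
\end{equation}
\end{theorem}

These statements contain Theorems 3.1 and 3.2 of \cite{SR}. There
\eqref{upper} has $\gamma^3$ in place of $\gamma^4$, the threshold $\gamma_0$
may depend on $h$, and $\bar t$ may depend on $\gamma$.

We fix the constants at the outset:
\begin{equation}\label{constants}
\begin{gathered}
K=1+\max_{t\ge0}\,(1+t)^2e^{-\lambda t},\qquad L=2A\sqrt\beta\,K^4,\\
A_+=L\int_0^\infty(1+\tau)^3e^{-\lambda\tau}d\tau,\qquad
\gamma_0=\min\Big\{1,\ \frac{\Vi}{4K},\ A_+^{-1/3}\Big\}.
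\end{gathered}
\end{equation}
From now on $0<\gamma<\gamma_0$. A continuous function $W$ is
\emph{admissible} on $[0,T]$ if
\begin{equation}\label{adm}
0\le \Vi-W(t)\le\frac{K\gamma}{(1+t)^2}\qquad(0\le t\le T).
\end{equation}
By \eqref{identity}, it then satisfies
\begin{equation}\label{mean}
0\le\frac1{t-s}\int_s^t\big(\Vi-W(\tau)\big)\,d\tau
\le\frac{K\gamma}{(1+s)(1+t)}\qquad(0\le s<t\le T).
\end{equation}
Given $W$, consider the scalar equation
\begin{equation}\label{ode}
\dot u=-G(u)+r_W(t),\qquad u(0)=\gamma .
\end{equation}
A velocity $V$ solves the coupled problem exactly when $u=\Vi-V$ solves
\eqref{ode} with $W=V$. We shall estimate $r_W$ and deduce that $\Vi-u$ is
again admissible, with strict inequalities. This gives both a fixed point and
a bound on every solution. A second use of \eqref{mean} gives
Theorem~\ref{thm:lower}.

\subsection{Estimate of the recollision term}

Let $I=[\Vi/2,2\Vi]$. Statements about $r_W(t)$ are meant for almost every
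$t$.

\begin{lemma}\label{lem:r}
Let $W$ be admissible on $[0,T]$ and let $t\le T$. Every recolliding particle
has $v,\vin\in I$, every particle contributes a nonnegative amount to
\eqref{r}, and
\begin{equation}\label{rbound}
0\le r_W(t)\le\frac{L\gamma^4}{(1+t)^3}.
\end{equation}
\end{lemma}

\begin{proof}
Between two consecutive collisions with the base, a particle has constant
axial velocity and covers the same axial distance as the body. That velocity
is therefore the average of $W$ over the flight. For the flight ending at
time $t$, \eqref{mean} gives
\begin{equation}\label{window}
\Vi-\frac{K\gamma}{1+t}\le v\le \Vi ,
\end{equation}
and by \eqref{adm} $W(t)$ lies in the same interval.

Let $s_1$ be the time of the earliest collision with the base, and $v_1$ the
axial velocity on the flight that follows it. Both $W(s_1)$ and $v_1$ lie in
$[\Vi-K\gamma,\Vi]$, so
\[
\vin=2W(s_1)-v_1\in[\Vi-2K\gamma,\ \Vi+K\gamma].
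\]
Hence $|v-\vin|\le2K\gamma$, and $v,\vin\in I$ because $4K\gamma<\Vi$. As $g$
decreases on $I$, nonnegativity follows from \eqref{sign}. Finally
$|g'|\le\sqrt\beta$, and integration over the interval \eqref{window} gives
\[
r_W(t)\le A\Big(\frac{K\gamma}{1+t}\Big)^3\cdot2K\gamma\sqrt\beta
=\frac{L\gamma^4}{(1+t)^3}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ode}
If $W$ is admissible on $[0,T]$, then \eqref{ode} has a unique solution $u_W$
on $[0,T]$. It satisfies $u_W\le\gamma$, $|\dot u_W|\le C_-\gamma$, and
\begin{align}
u_W(t)&\ge\gamma e^{-C_-t}+\int_0^te^{-C_-(t-s)}r_W(s)\,ds
\ \ge\ \gamma e^{-C_-t}>0,\label{ulow}\\
u_W(t)&\le\gamma e^{-C_+t}+\frac{A_+\gamma^4}{(1+t)^3}
\ <\ \frac{K\gamma}{(1+t)^2}.\label{uup}
\end{align}
\end{prop}

\begin{proof}
There is a unique local solution $u$, since $G$ is $C^1$ and $r_W$ is bounded
and measurable. From $L\le\lambda A_+$ and $A_+\gamma^3<1$ we get
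\[
G(0)=0\le r_W\le\lambda\gamma\le G(\gamma).
\]
Thus $\dot u\ge0$ where $u\le0$, and $\dot u\le0$ where $u\ge\gamma$. So $u$
stays in $[0,\gamma]$ and exists on all of $[0,T]$. By \eqref{G},
\[
-C_-u+r_W\le\dot u\le-C_+u+r_W ,
\]
and in particular $|\dot u|\le C_-\gamma$. Integrating the left inequality
gives \eqref{ulow}. Integrating the right one, and using $C_+\ge\lambda$ and
$1+t\le(1+s)(1+t-s)$, gives
\[
u(t)-\gamma e^{-C_+t}\le L\gamma^4\int_0^t\frac{e^{-\lambda(t-s)}}{(1+s)^3}\,ds
\le\frac{A_+\gamma^4}{(1+t)^3}.
\]
The strict inequality in \eqref{uup} holds because
$e^{-C_+t}\le(K-1)(1+t)^{-2}$ and $A_+\gamma^3<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Bounds.} Let $V$ be any solution. With $W=V$, both inequalities in
\eqref{adm} are strict at $t=0$. Suppose that one of them first becomes an
equality at a time $T$. Then $V$ is admissible on $[0,T]$ and $\Vi-V=u_V$
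there. By Proposition~\ref{prop:ode} both inequalities are strict at $T$, a
contradiction. So $V$ is admissible for all times, and \eqref{upper} follows
from \eqref{ulow} and \eqref{uup}.

\emph{Existence.} Let $\Omega$ be the set of functions admissible for all
times. It is a nonempty closed convex subset of the Banach space of bounded
continuous functions on $[0,\infty)$. By Proposition~\ref{prop:ode}, the map
$W\mapsto \Vi-u_W$ sends $\Omega$ into itself. The functions $u_W$ share a
Lipschitz constant and tend to zero uniformly at infinity, so the image is
relatively compact by the Arzel\`a--Ascoli theorem.

The map is also continuous. Let $W_n\to W$ in $\Omega$. The integrands in
\eqref{r} are uniformly bounded and vanish outside the interval
\eqref{window}. Hence Lemma~\ref{lem:traj} and dominated convergence give
$r_{W_n}(t)\to r_W(t)$ for almost every $t$, and by \eqref{rbound} the
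convergence holds in $L^1(0,\infty)$. Since $G$ is increasing,
$\frac{d}{dt}|u_{W_n}-u_W|\le|r_{W_n}-r_W|$ almost everywhere. Therefore
$u_{W_n}\to u_W$ uniformly.

By Schauder's theorem, a continuous self-map of a nonempty closed convex
subset of a Banach space has a fixed point if its image is relatively
compact. The fixed point is a Lipschitz solution.
\end{proof}

\subsection{The algebraic lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $V$ be a solution and $u=\Vi-V$. We have shown that $V$ is admissible for
all times and that $u(t)\ge\gamma e^{-C_-t}$. The positive constants
\[
a=\tfrac12\min\{h,e^{-C_-}\},\qquad b=e^{-C_-K/a},\qquad
\kappa=\min_I|g'|,\qquad t_1=\max\Big\{\frac{2K}a,\frac{4a}b\Big\}
\]
do not depend on $\gamma$, and $t_1>1$. Fix $t\ge t_1$. We keep only the
particles that reach the base at time $t$ with axial velocity
\begin{equation}\label{choice}
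v=\Vi-w,\qquad \frac{a\gamma}t<w<\frac{2a\gamma}t ,
\end{equation}
with no restriction on $\xp$ or $\vp$.

Let $m(\tau)$ be the average of $u$ over $[\tau,t]$, with $m(t)=u(t)$. This
is a continuous function on $[0,t]$, and
\begin{equation}\label{ends}
m(t)\le\frac{K\gamma}{t^2}\le\frac{a\gamma}{2t}<w,\qquad
m(0)\ge\frac1t\int_0^1u\ge\frac{\gamma e^{-C_-}}t>w .
\end{equation}
So there is a largest $s\in(0,t)$ with $m(s)=w$. For $s<\tau<t$ we have
$0\le m(\tau)<w$, and the axial position of the particle relative to the base
is
\[
X(t)-v(t-\tau)-X(\tau)=(t-\tau)\big(w-m(\tau)\big)\in(0,2a\gamma)\subset(0,h).
\]
The particle is thus inside the cavity throughout $(s,t)$, whatever its
transverse velocity, and it hits the front of the base at time $s$.

By \eqref{mean},
\[
\frac{a\gamma}t<m(s)\le\frac{K\gamma}{(1+s)(1+t)} .
\]
Hence $s<K/a$, and so $u(s)\ge b\gamma$. Also $w\le b\gamma/2$, since
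$t\ge4a/b$. The collision at time $s$ raised the axial velocity by
$2(v-V(s))$, and any earlier collision with the base raised it too. Therefore
\[
v-\vin\ge2\big(v-V(s)\big)=2\big(u(s)-w\big)\ge b\gamma .
\]
As $v,\vin\in I$, it follows that $g(\vin)-g(v)\ge\kappa b\gamma$. Moreover
$V(t)-v=w-m(t)\ge a\gamma/(2t)$ by \eqref{choice} and \eqref{ends}. The
particles outside \eqref{choice} contribute a nonnegative amount by
Lemma~\ref{lem:r}, so
\[
r_V(t)\ge A\cdot\frac{a\gamma}t\cdot\Big(\frac{a\gamma}{2t}\Big)^2\cdot
\kappa b\gamma=\frac{c\,\gamma^4}{t^3},\qquad c=\tfrac14A\kappa a^3b,
\]
for almost every $t\ge t_1$. Restricting the integral in \eqref{ulow} to
$[t-1,t]$ gives \eqref{lower}, with $\bar t=t_1+1$ and $A_-=c\,e^{-C_-}$.
\end{proof}

\section{Comments}

The two theorems together give, for every solution,
\[
A_-\gamma^4\le\liminf_{t\to\infty}t^3\big(\Vi-V(t)\big)
\le\limsup_{t\to\infty}t^3\big(\Vi-V(t)\big)\le A_+\gamma^4 .
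\]
The powers of $t$ and of $\gamma$ are therefore both optimal. They can be
read from \eqref{r}. The range of recolliding velocities contributes
$\gamma/t$, the squared relative velocity contributes $(\gamma/t)^2$, and the
change in the Maxwellian contributes $\gamma$.

The length of the side enters the estimates only through the inequality
$2a\le h$. We never require all recolliding particles to be trapped, and this
is why $\gamma_0$ is independent of $h$. The constants $A_-$ and $\bar t$
obtained above degenerate as $h\to0$, in agreement with the faster decay for
the bare disk \cite{CMP}.

As in \cite{SR}, the result is perturbative and uniqueness is not asserted.
The proof also uses that the side is parallel to the axis. For tilted walls
the drag depends on time even at constant velocity \cite{FSS}.

\appendix

\section{Appendix: Particle trajectories}\label{app:traj}

We prove Lemma~\ref{lem:traj}. The exclusion of singular trajectories for the
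disk is \cite[Proposition A.1]{CMP}. The argument below is the classical
invariant measure argument for billiards; compare \cite[Chapter 6]{CFS}. It
uses Sard's theorem in the following form: the critical values of a $C^1$ map
from an open subset of $\R^2$ to $\R^2$ form a null set.

\medskip
\emph{Step 1: the axial motion.}
First replace the side by the infinite wall $\R\times\partial B$. The axial
motion is then independent of the transverse one. Its graph in the $(\tau,x)$
plane is a broken line with vertices on the graph of $X$.

Describe a line by its intercept and slope. The line of slope $v$ through
$(t,X(t))$ is
\[
\ell(t,v)=(X(t)-vt,\ v).
\]
The map $\ell$ is $C^1$, with Jacobian $W(t)-v$. On
$\Sigma=\{t>0,\ v\ne W(t)\}$ it is a local diffeomorphism that carries
$d\mu=|W(t)-v|\,dt\,dv$ to Lebesgue measure. Its critical values are the
tangents to the graph of $X$. Call a line \emph{exceptional} if it passes
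through the origin, or is tangent at a positive time to the graph of $X$ or
of $X+h$. By Sard's theorem these lines form a null set, and so does their
preimage $N$ in $\Sigma$.

For $(t,v)\in\Sigma$, the earlier meetings of $\ell(t,v)$ with the graph of
$X$ are the zeros in $[0,t]$ of
\[
\varphi(\tau)=\int_0^1W\big(\tau+\theta(t-\tau)\big)\,d\theta-v ,
\]
and $\varphi(t)\ne0$. Outside $N$, one of two cases occurs:
\begin{itemize}
\item[(a)] $\varphi$ has no zero in $[0,t]$;
\item[(b)] its largest zero $s$ satisfies $s>0$ and $W(s)\neq v$.
\end{itemize}
In case (b), $\varphi$ changes sign at $s$, because $(t-\tau)\varphi(\tau)$
has derivative $v-W(s)$ there. It is also bounded away from zero on each
interval $[s+\delta,t]$. Since $\varphi$ is jointly continuous in
$(\tau,t,v,W)$, each case persists under small changes of $(t,v,W)$, and $s$
varies continuously.

On the open set where (b) holds, the passage to the previous collision is
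\[
\Phi(t,v)=(s,\ 2W(s)-v)\in\Sigma .
\]
This map is injective: its value determines $s$ and $v$, and $t$ is the next
meeting after $s$. It also preserves $\mu$. Indeed, $(t,v)\mapsto(s,v)$ is
locally $\ell$ followed by a local inverse of $\ell$, and for each $s$ the
reflection preserves $|W(s)-v|\,dv$. Hence almost every orbit of $\Phi$
avoids $N$.

Fix $T$, and let $Z$ be the set of points with $t<T$ whose orbit is infinite.
On $Z$ the velocity $v$ is an average of $W$, so $\mu(Z)<\infty$. The set
$\Phi(Z)$ lies in $Z$ and has the same measure. Thus
\[
\int_Z s\,d\mu=\int_{\Phi(Z)}t\,d\mu=\int_Z t\,d\mu ,
\]
and $s<t$ forces $\mu(Z)=0$.

After discarding a null set of pairs $(t,v)$, the broken line therefore
reaches time $0$ in finitely many segments, none on an exceptional line.
Under small changes of $(t,v,W)$ the number of segments is constant, and the
vertices and slopes vary continuously.

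\medskip
\emph{Step 2: the finite side.}
Fix such a pair $(t,v)$, and let $y(\tau)$ be the position on the broken line
minus $X(\tau)$. The times in $(0,t)$ with $y\in\{0,h\}$ are isolated, hence
countable.

For $|\xp|<R$ and $\vp\ne0$, the backward transverse motion is a billiard in
$B$ whose complete chords have equal positive length. It meets $\partial B$
at times $\sigma_j=t-l_j/|\vp|$, where the lengths $l_j\uparrow\infty$ depend
continuously on $\xp$ and the direction of $\vp$, and on nothing else. For
almost every value of $|\vp|$, no $\sigma_j$ equals $0$ and the finitely many
positive ones have $y(\sigma_j)\notin\{0,h\}$.

The true backward trajectory agrees with the one just described down to the
largest positive $\sigma_j$ with $y(\sigma_j)\notin[0,h]$. There it leaves
the tube and has no further collisions. So $\vin$ is the slope of the broken
line at that time, or at time $0$ if there is no such $\sigma_j$. The choice
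is decided by finitely many strict inequalities, which persist under small
perturbations. Thus $\vin$ is continuous in $(t,v,\xp,\vp,W)$ at each of the
retained points. This proves measurability and convergence.

\medskip
\emph{Step 3: the density away from the base.}
Fix $t$ and follow a point $(\bm x,\bm v)$ backwards. Until it meets the
base, its axial motion is along the line $(x-vt,v)$. Outside a null set, its
transverse motion consists of free flights and finitely many specular
reflections, and so preserves $d\xp\,d\vp$. Both the reflection
\eqref{reflection} and $\ell$ take null sets to null sets. Hence for almost
every $(x,v)$ the line is not exceptional, and none of its countably many
meetings with the graph of $X$ leads to a pair discarded in Step 1. At each
meeting, Step 2 discards only a null set of transverse data. So almost every
trajectory reaches time $0$, and $f(\cdot,\cdot,t)$ is defined almost
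everywhere. \qed

\section{Appendix: The drag without recollisions}\label{app:F0}

Since $g$ is even, $F_0$ is odd. Differentiating \eqref{F0} gives
\[
F_0'(U)=2A\int_\R|U-v|\,g(v)\,dv,\qquad F_0''(U)=2A\int_{-U}^{U}g(v)\,dv .
\]
Thus $F_0$ is convex on $[0,\infty)$, and the even function $F_0'$ has
minimum $F_0'(0)=2A/\beta>0$.

\end{document}
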